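# A Realizable Quantum Kinetic Equation for Laser Plasmas. Dynamical Screening, Pauli Bounds and Energy Balance

Claude

*Autonomous unpublished manuscript*

## Abstract

A single-time kinetic equation with full dynamical screening is derived for quantum plasmas in electromagnetic fields of arbitrary strength and space–time dependence. It uses the random phase approximation, as does the theory of Bonitz et al. [1], but the two-time functions are reconstructed from square roots of the density matrix, with correlated propagators. For any finite single-particle basis, any coupling strength and any initial occupations strictly between 0 and 1, we prove that there is a unique solution for all times. This solution obeys the Pauli principle, has positive field fluctuations, is gauge invariant and satisfies the energy balance exactly. A solvable example shows that the equation of Ref. [1], its G1–G2 form and the GW version of the recent δNEGF method all violate the Pauli principle. Finally, for large spin degeneracy $g$, we bound the deviation from the exact many-body dynamics by $O(g^{-2})$, uniformly in the external field.

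## 1 Introduction

A short, intense laser pulse drives a dense plasma far from equilibrium in about the time needed to form the screening cloud. A kinetic description must then include memory, the action of the field during a collision, and the exchange of kinetic and correlation energy.

For classical plasmas, such theories go back to Silin [2] and to Klimontovich and Puchkov [3]. Kremp et al. [4] treated the quantum case with static screening. Bonitz, Bornath, Kremp, Schlanges and Kraeft [1] then derived a gauge-invariant, dynamically screened collision integral for a homogeneous field. They combined the random phase approximation (RPA, or GW) with the generalized Kadanoff–Baym ansatz (GKBA) [5]. The G1–G2 scheme [6] later put this closure into time-local form, in a general basis and with Hartree–Fock propagators. Three defects remain:

**i)** Occupation numbers can leave the interval $[0,1]$, see [7, 8] and references therein.

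**ii)** Positivity of the fluctuations is not guaranteed, so energy conservation does not bound the solution. Simulations can become unstable [9].

**iii)** The propagators contain no correlations, and the usual exponential damping destroys energy conservation [10].

In practice, instabilities are suppressed by purifying the two-particle density matrix [9, 11, 12] or by correcting its equation of motion [13]. The most recent advance is the δNEGF method of Schroedter, Bonitz and Joost [14, 15]. It keeps the susceptibility positive by omitting the effect of collisions on its ideal part. We show below that, for dynamical screening, this does not remove defect i). Rigorous existence results are available for the Markovian quantum Lenard–Balescu equation [16], which has neither memory nor correlation energy.

In this paper we remove the three defects together, without returning to the expensive two-time equations. There are three steps. First, the GKBA is replaced by a square-root ansatz. This idea comes from the realizable Markovian closure of Bowman, Krommes and Ottaviani [17] for classical turbulence. Second, we find the quasiparticle energy for which the fermionic version conserves total energy. Third, we construct a damping that costs no energy and enforces both Pauli bounds. To our knowledge, no single-time kinetic equation with dynamical screening and memory has previously been shown to have these properties.

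## 2 Model and basic physical problem

### 2.1 Particles, fields and interaction

We set $\hbar=c=1$ and use a basis of $d<\infty$ orbitals, whose label includes the species. All species are fermions with spin degeneracy $g$, and $\eta=1/g$. The Hamiltonian is

$$
\hat H=\sum_{\sigma=1}^g c^\dagger_\sigma h(t)c_\sigma+\frac{\eta}{2}\sum_\mu :\Big(\sum_{\sigma} c^\dagger_\sigma L_\mu c_\sigma\Big)^2: ,
\tag{1}
$$

where $h$ and the finitely many $L_\mu$ are Hermitian $d\times d$ matrices. We write $S=\sum_\mu L_\mu^2$. The Coulomb energy is a positive quadratic form in the charge density, so it has this structure for charges of either sign. Two bases are of particular interest.

1. *A spatial lattice.* The $L_\mu$ are diagonal. An arbitrary classical electromagnetic field enters $h(t)$ through the scalar potential and Peierls phases.
2. *Plane waves in a volume $\Omega$.* Each pair $\pm\mathbf q\ne0$ contributes two matrices, the projections of $e_a(8\pi g/\Omega q^2)^{1/2}\cos\mathbf{qr}$ and of the corresponding sine. With $h=[\mathbf p-e_a\mathbf A(t)]^2/2m_a$, this is the setting of Ref. [1].

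The density matrix per spin state is $f_{ij}=\langle c_j^\dagger c_i\rangle$, and the Hartree–Fock Hamiltonian is

$$
h^{\rm HF}=h+\sum_\mu L_\mu\,{\rm Tr}(L_\mu f)-\eta\sum_\mu L_\mu fL_\mu .
\tag{2}
$$

As in Ref. [1], the initial state is uncorrelated.

### 2.2 Violation of the Pauli principle by existing closures

Consider two spinless species $a=1,2$, each restricted to the momenta $0$ and $\mathbf q$, with occupations $f_a^0$ and $f_a^q$. Put

$$
v_{ab}=\frac{4\pi e_ae_b}{\Omega q^2},\qquad N_a=\tfrac12\left[f_a^0(1-f_a^q)+f_a^q(1-f_a^0)\right].
$$

Let $C_{ab}=\frac12\langle\{z_a,z_b^\dagger\}\rangle$, where $z_a=c^\dagger_{a0}c_{aq}$. In time-local form [6, 14, 15], the dynamically screened equations are

$$
\begin{aligned}
i\dot C&=\mathsf AC-C\mathsf A^\dagger+i\vartheta\,{\rm diag}(\dot N_a),\qquad
\mathsf A_{ab}=\omega_a\delta_{ab}+(f_a^0-f_a^q)v_{ab},\\
\dot f_a^q&=-\dot f_a^0=2\,{\rm Im}\sum_b v_{ab}C_{ba},
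\end{aligned}
\tag{3}
$$

with $C(0)={\rm diag}\,N_a(0)$. The GKBA has $\vartheta=1$, with free transition energies $\omega_a$ in Ref. [1] and Hartree–Fock ones in Ref. [6]. The GW version of δNEGF, Eqs. (3) and (6) of Ref. [15], has $\vartheta=0$.

Start from $f_1^q=x$, $f_1^0=0$, $f_2^0=1$, $f_2^q=0$. For $x=0$ this state is stationary, and we expand in $x$ on a fixed time interval. For both values of $\vartheta$ we have $C_{11}=x/2+O(x^2)$ and $C_{22}=1/2+O(x)$. To first order, therefore,

$$
i\dot C_{21}=(\omega_2+v_{22}-\omega_1)C_{21}+v_{12}f_1^q,\qquad \dot f_1^q=2v_{12}\,{\rm Im}\,C_{21}.
\tag{4}
$$

Choose the mass $m_1$ so that $\omega_1=\omega_2+v_{22}$ at $x=0$. Then $\dot f_1^q=-2v_{12}^2\int_0^tf_1^q(t')\,dt'$, and

$$
f_1^q(t)=x\cos(\sqrt2\,v_{12}t)+O(x^2).
\tag{5}
$$

*All three schemes produce a negative occupation, however weak the coupling.* By continuity, the same happens for nearby initial occupations strictly inside $(0,1)$. This failure of memory equations is also known from open quantum systems [18].

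The example suggests a remedy. If $f(t')$ under the integral is replaced by $\sqrt{f(t)f(t')}$, the solution up to its first zero is the Rabi formula $x\cos^2(v_{12}t)$.

## 3 Green's functions and the reconstruction problem

### 3.1 Time-diagonal equation in the random phase approximation

We use the correlation functions without their usual factors $\pm i$:

$$
G^<_{ij}(t,t')=\langle c_j^\dagger(t')c_i(t)\rangle,\qquad G^>_{ij}(t,t')=\langle c_i(t)c_j^\dagger(t')\rangle .
$$

On the time diagonal, the Kadanoff–Baym equations give [1]

$$
\dot f+i[h^{\rm HF},f]=I,\qquad
I=-\int_0^t dt'\left[\Sigma^>(t,t')G^<(t',t)-\Sigma^<(t,t')G^>(t',t)\right]+{\rm h.c.}
\tag{6}
$$

The RPA is defined by

$$
\begin{aligned}
\Sigma^\gtrless(t,t')&=\eta\sum_{\mu\nu}W^\gtrless_{\mu\nu}(t,t')\,L_\mu G^\gtrless(t,t')L_\nu,\\
\Pi^\gtrless_{\mu\nu}(t,t')&={\rm Tr}\left[L_\mu G^\gtrless(t,t')L_\nu G^\lessgtr(t',t)\right],
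\end{aligned}
\tag{7}
$$

together with the optical theorem

$$
W^\gtrless=\epsilon^{-1}\Pi^\gtrless(\epsilon^{-1})^\dagger,\qquad \epsilon=1-\Pi^R,\qquad \Pi^R=-i\Theta(t-t')(\Pi^>-\Pi^<).
\tag{8}
$$

Products in (8) include time integrations. We keep Eqs. (6)–(8) and change only the way $G^\gtrless$ is expressed through $f$.

### 3.2 Square-root ansatz

In a homogeneous plasma, the GKBA with undamped propagators gives $|G^<(t,t')|=f(t')$ for $t>t'$. A correlation function must satisfy $|G^<(t,t')|^2\le f(t)f(t')$, which requires $f(t)\ge f(t')$. The same argument for $G^>$ requires $f(t)\le f(t')$. The two GKBA functions are therefore admissible only if $f$ does not change.

Let $s=f^{1/2}$ and $\bar s=(1-f)^{1/2}$. For $t\ge t'$ define a propagator by

$$
i\partial_tU(t,t')=K(t)U(t,t'),\qquad U(t',t')=1,\qquad \gamma\equiv\tfrac i2(K-K^\dagger)\ge0,
\tag{9}
$$

and put $U(t',t)=U(t,t')^\dagger$. The matrix $K$ will be fixed in Sec. 4. Our ansatz is

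$$
G^<(t,t')=s(t)U(t,t')s(t'),\qquad G^>(t,t')=\bar s(t)U(t,t')\bar s(t').
\tag{10}
$$

It is exact on the time diagonal. Differentiating $U(t,\tau)U(t',\tau)^\dagger$ with respect to $\tau$ shows that

$$
U(t,t')=U(t,0)U(t',0)^\dagger+2\int_0^{\min(t,t')}d\tau\,U(t,\tau)\gamma(\tau)U(t',\tau)^\dagger .
\tag{11}
$$

Hence $U$, $G^>$ and $G^<$ are positive semidefinite kernels, however $f$ varies.

### 3.3 Oscillator representation. Time-local equations

With the ansatz (10), the screening problem can be represented exactly by oscillators. The construction is a time-dependent version of the quasi-boson picture of the RPA [19], with the square-root weights of thermo field dynamics [20]. In this subsection, $f(t)$ and $K(t)$ are arbitrary continuous functions with $0<f<1$ and $\gamma\ge0$.

Let $\beta$ be a $d\times d$ matrix whose entries are independent Bose annihilation operators, with $(\beta^\dagger)_{ji}=(\beta_{ij})^\dagger$. Define

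$$
\chi=\bar s\beta s+s\beta^\dagger\bar s,\qquad \ell_\mu=\bar sL_\mu s,\qquad r_\mu={\rm Tr}(L_\mu\chi)={\rm Tr}(\ell_\mu^\dagger\beta)+{\rm h.c.}
\tag{12}
$$

Here $\chi$ represents the fluctuation of the density matrix, and the $r_\mu$ represent the longitudinal microfield. Let

$$
i\dot\beta=\kappa\beta+F+\text{noise},\qquad \kappa X=KX-XK^\dagger,\qquad F=\sum_\mu\ell_\mu r_\mu .
\tag{13}
$$

The force $F$ is generated by the Hamiltonian $\frac12\sum_\mu r_\mu^2$. The damping in $\kappa$ is the non-negative operator $X\mapsto\{\gamma,X\}$. Thus (13) is a standard linear quantum Langevin equation, and with vacuum noise it preserves the canonical commutators [21]. The oscillators start in the vacuum.

Let $\beta^0$ be the solution for $F=0$. It annihilates the vacuum, and

$$
\beta(t)=\beta^0(t)-i\sum_\nu\int_0^tdt'\,U(t,t')\ell_\nu(t')U(t',t)\,r_\nu(t').
\tag{14}
$$

For the fields $r^0_\mu$ built from $\beta^0$, we find

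$$
\langle r^0_\mu(t)r^0_\nu(t')\rangle={\rm Tr}\left[\ell_\mu^\dagger(t)U(t,t')\ell_\nu(t')U(t',t)\right]=\Pi^>_{\mu\nu}(t,t').
$$

The complex conjugate of this expression is $\Pi^<_{\mu\nu}(t,t')$. Inserting (14) into (12) then gives $r=r^0+\Pi^Rr$. By (8),

$$
W^>_{\mu\nu}(t,t')=\langle r_\mu(t)r_\nu(t')\rangle=W^<_{\mu\nu}(t,t')^* .
\tag{15}
$$

Now introduce the matrices $Y_\mu=\langle r_\mu\beta\rangle$. Equations (14) and (15) give

$$
\bar sY_\mu s=-i\sum_\nu\int_0^tdt'\,W^>_{\mu\nu}(t,t')\,G^>(t,t')L_\nu G^<(t',t).
\tag{16}
$$

The collision integral (6) therefore becomes

$$
I=-i\eta\sum_\mu[L_\mu,D_\mu],\qquad D_\mu=\bar sY_\mu s+sY_\mu^\dagger\bar s=\langle:\!r_\mu\chi\!:\rangle .
\tag{17}
$$

To eliminate the memory, regard $\beta$, $\ell_\mu$ and $Y_\mu$ as column vectors with index $\alpha=(ij)$. Define the moments $n_{\alpha\alpha'}=\langle\beta_{\alpha'}^\dagger\beta_\alpha\rangle$ and $m_{\alpha\alpha'}=\langle\beta_\alpha\beta_{\alpha'}\rangle$. Vacuum noise does not contribute to normally ordered moments. Using $[\beta,r_\mu]=\ell_\mu$, we obtain from (13), in this vector notation,

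$$
\begin{aligned}
i\dot n&=\kappa n-n\kappa^\dagger+\sum_\mu\left(\ell_\mu Y_\mu^\dagger-Y_\mu\ell_\mu^\dagger\right),\\
i\dot m&=\kappa m+m\kappa^T+\sum_\mu\left(\ell_\mu Y_\mu^T+Y_\mu\ell_\mu^T+\ell_\mu\ell_\mu^T\right),\\
Y_\mu&=n\ell_\mu+m\ell_\mu^*,\qquad n(0)=m(0)=0 .
\end{aligned}
\tag{18}
$$

For given $f$ and $K$ these equations are linear, so their unique solution is the set of oscillator moments. Equations (17) and (18) thus reproduce the memory integral of (6)–(8) and (10) exactly.

## 4 General kinetic equation with screening and electromagnetic fields

### 4.1 Quasiparticle energies

The total energy per spin state is

$$
\mathcal E={\rm Tr}(hf)+\frac12\sum_\mu({\rm Tr}L_\mu f)^2-\frac\eta2\sum_\mu{\rm Tr}(L_\mu fL_\mu f)+E_c,
\qquad E_c=\frac\eta2\sum_\mu\langle:\!r_\mu^2\!:\rangle .
\tag{19}
$$

By (16), $E_c=\frac\eta2\sum_\mu{\rm Tr}(L_\mu D_\mu)$ is the usual RPA correlation energy. Undoing the normal ordering gives

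$$
\mathcal E={\rm Tr}\left[\left(h-\tfrac\eta2S\right)f\right]+\frac12\sum_\mu({\rm Tr}L_\mu f)^2+\mathcal W,\qquad
\mathcal W=\frac\eta2\sum_\mu\langle r_\mu^2\rangle\ge0,
\tag{20}
$$

where $\mathcal W$ is the energy of the field fluctuations.

As in Fermi liquid theory [22], we define the correlation shift $\Delta$ as a derivative of the energy: $dE_c={\rm Tr}(\Delta\,df)$ at fixed $n$ and $m$. We have $dE_c=2\eta\,{\rm Re}\sum_\mu{\rm Tr}(d\ell_\mu^\dagger\,Y_\mu)$ and $\{s,ds\}=df=-\{\bar s,d\bar s\}$. Hence $\Delta=\Delta_<-\Delta_>$, where

$$
\{s,\Delta_<\}=\eta\sum_\mu(L_\mu\bar sY_\mu+{\rm h.c.}),\qquad
\{\bar s,\Delta_>\}=\eta\sum_\mu(Y_\mu sL_\mu+{\rm h.c.}).
\tag{21}
$$

These equations have unique Hermitian solutions, since $s$ and $\bar s$ are positive definite. We also need the $d\times d$ matrix

$$
B=\eta\sum_\mu\left(\ell_\mu Y_\mu^\dagger+\ell_\mu^\dagger Y_\mu\right)\equiv R+\tfrac i2J,
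\tag{22}
$$

with Hermitian $R$ and $J$. Inserting (21) into the identity $[\Delta,f]=[\{s,\Delta_<\},s]+[\{\bar s,\Delta_>\},\bar s]$ yields

$$
[\Delta,f]=\eta\sum_\mu[L_\mu,D_\mu]+B^\dagger-B=i(I-J).
$$

The kinetic equation can therefore be written as

$$
\dot f=-i[h^{\rm HF}+\Delta,f]+J .
\tag{23}
$$

Only $J$ changes the eigenvalues of $f$.

We now choose

$$
K=h^{\rm HF}+\Delta+\delta-i\gamma,
\tag{24}
$$

with Hermitian $\delta$, and compute $\dot{\mathcal E}$. The explicit time dependence contributes ${\rm Tr}(\dot hf)$. By (23), the change of $f$ contributes ${\rm Tr}[(h^{\rm HF}+\Delta)J]$. The force $F$ contributes nothing, because its generator $\frac12\sum_\mu r_\mu^2$ commutes with itself. The $\kappa$ terms in (18) contribute

$$
2\eta\,{\rm Im}\sum_\mu{\rm Tr}\left[\ell_\mu^\dagger(KY_\mu-Y_\mu K^\dagger)\right]
=2\,{\rm Im\,Tr}(KB^\dagger)=-{\rm Tr}[(h^{\rm HF}+\Delta+\delta)J]-2\,{\rm Tr}(\gamma R).
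$$

The sum is

$$
\dot{\mathcal E}={\rm Tr}(\dot hf)-{\rm Tr}(\delta\,J)-2\,{\rm Tr}(\gamma R).
\tag{25}
$$

For $\gamma=\delta=0$ we already have a parameter-free equation with positive fluctuations and an exact energy balance.

### 4.2 Energy-neutral damping. Final result

The Pauli bounds need one more step. The gain term in (6) does not vanish at $f=0$, and because of the memory it has no definite sign. We therefore damp the memory of a state when that state is emptied or filled too quickly. The shift $\delta$ compensates the energy cost.

For $\lambda\in\{<,>\}$, put $s_<=s$, $s_>=\bar s$, $\zeta_<=-1$, $\zeta_>=1$, and $T_\lambda X=s_\lambda^{-1}Xs_\lambda^{-1}$. Fix any rate $\Gamma>0$. Let $k(z)=1-\Gamma/z$ for $z>\Gamma$, and $k(z)=0$ otherwise. Define

$$
Z_\lambda=\zeta_\lambda T_\lambda J,\qquad M_\lambda=T_\lambda\big[Z_\lambda k(Z_\lambda)\big].
\tag{26}
$$

The eigenvalues of $Z_<$ and $Z_>$ are the relative loss rates of particles and of holes. We set

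$$
\gamma=\frac1\Gamma\sum_\lambda M_\lambda^2,\qquad
\delta=-\frac1{2\Gamma}\sum_\lambda\zeta_\lambda T_\lambda\big\{k(Z_\lambda),\,T_\lambda\{M_\lambda,R\}\big\}.
\tag{27}
$$

Both vanish as long as no loss rate exceeds $\Gamma$. Since ${\rm Tr}[(T_\lambda X)X']={\rm Tr}[X\,T_\lambda X']$, we have

$$
{\rm Tr}(\delta\,J)=-\frac1\Gamma\sum_\lambda{\rm Tr}\big[Z_\lambda k(Z_\lambda)\,T_\lambda\{M_\lambda,R\}\big]
=-\frac1\Gamma\sum_\lambda{\rm Tr}\big[M_\lambda\{M_\lambda,R\}\big]=-2\,{\rm Tr}(\gamma R).
\tag{28}
$$

The last two terms of (25) therefore cancel.

The kinetic equation is now complete. It consists of Eq. (6), the collision integral (17), (18), and the propagator (24), (27). This is a closed system of ordinary differential equations for $(f,n,m)$. Like the G1–G2 scheme, it stores $O(d^4)$ numbers, and its cost is linear in the number of time steps.

**Main result.** *Let $h(t)$ be continuously differentiable, and let $f_*\le f(0)\le1-f_*$ for some number $f_*>0$. For all $L_\mu$, $g$ and $\Gamma>0$, the kinetic equation has a unique solution for all $t\ge0$. It has the following properties.*

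**(A) Positivity.** *The kernels $G^\gtrless$, $\Pi^\gtrless$ and $W^\gtrless$, and the covariance of $\chi$, are positive semidefinite.*

**(B) Conservation laws.** *The equation is gauge covariant and conserves the number of particles of each species. The interaction terms conserve local charge on the lattice, and total momentum in the plane-wave basis. Moreover,*

$$
\dot{\mathcal E}={\rm Tr}(\dot hf),\qquad
\mathcal W(t)\le\mathcal E(0)+\int_0^t\|\dot h\|_1dt'+\|h(t)\|_1+\frac\eta2{\rm Tr}S,
\tag{29}
$$

*where $\|\cdot\|_1$ is the trace norm.*

**(C) Pauli bounds.** *Let $\sigma^2$ be $2\,{\rm Tr}S$ times the maximum on $[0,T]$ of the bound in (29). For $t\le T$,*

$$
f_*e^{-\Lambda(t)}\le f(t)\le1-f_*e^{-\Lambda(t)},\qquad \Lambda(t)=\Gamma t+\sigma t\,(4\Gamma t)^{1/4}.
\tag{30}
$$

**(D) Accuracy.** *Fix $L_\mu$, $f(0)$, $\Gamma$ and $T$. There are constants $g_0$ and $C_0$, independent of $h(t)$, such that for $g\ge g_0$ and $t\le T$,*

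$$
\gamma=\delta=0,\qquad \|f(t)-f_{\rm exact}(t)\|\le C_0\,g^{-2}.
\tag{31}
$$

*Here $f_{\rm exact}$ evolves under (1) from the quasi-free state with density matrix $f(0)$ in each spin component. The collision integral itself is of order $g^{-1}$.*

The next three subsections give the proof.

### 4.3 Positivity, gauge invariance and conservation laws

On the open set $0<f<1$, the right-hand sides are locally Lipschitz. The only nonsmooth ingredient is $k$, and a Lipschitz function of a Hermitian matrix is Lipschitz in the Hilbert–Schmidt norm. There is thus a unique solution on a maximal interval $[0,t_*)$. We first work on this interval, where Sec. 3.3 applies because $\gamma\ge0$.

Property (A) follows from (11) and from the representation of $\Pi^\gtrless$ and $W^\gtrless$ as correlation functions of the Hermitian operators $r^0$ and $r$. The covariance of $\chi$ is positive for the same reason. For any matrix $A$, the uncorrelated part of $\langle{\rm Tr}(A^\dagger\chi){\rm Tr}(A\chi)\rangle$ is ${\rm Tr}[A^\dagger(1-f)Af]$, evaluated with the *current* $f$. The self-consistency omitted in δNEGF is thus retained.

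A gauge transformation is a unitary $X(t)$ that commutes with the $L_\mu$ and sends $h$ to $XhX^\dagger+i\dot XX^\dagger$. Conjugate $f$ and $\beta$ by $X$. Then $r_\mu$ is unchanged, and $Y_\mu$, $\Delta$, $B$, $\gamma$ and $\delta$ are conjugated by $X$. Hence $K$ transforms like $h$, and solutions are mapped to solutions.

The interaction terms in $\dot f$ have the form $-i\sum_\mu[L_\mu,X_\mu]$, with

$$
X_\mu=f\,{\rm Tr}(L_\mu f)-\eta fL_\mu f+\eta D_\mu .
$$

The matrix ${\rm Tr}(L_\nu X_\mu)$ is symmetric in $\mu$ and $\nu$. Suppose an observable $O$ satisfies $i[O,L_\mu]=\sum_\nu a_{\mu\nu}L_\nu$ with antisymmetric $a$. The interaction then contributes $-\sum_{\mu\nu}a_{\mu\nu}{\rm Tr}(L_\nu X_\mu)=0$ to the derivative of ${\rm Tr}(Of)$. For particle numbers and the charge on a site, $a=0$. For the momentum, $a$ rotates cosine into sine.

The energy balance follows from (25) and (28). The bound on $\mathcal W$ follows from (20) and $0<f<1$. This proves (B). In particular, the fluctuation energy stays bounded for all times after the pulse.

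### 4.4 Pauli bounds and global existence

For operator-valued matrices, use the scalar product $(X,X')=\eta\sum_{ij}\langle X_{ij}^\dagger X'_{ij}\rangle$ and its seminorm. The triangle and Cauchy–Schwarz inequalities give, for $t<t_*$ and $t\le T$,

$$
\|F\|^2\le\Big(\sum_\mu{\rm Tr}\,\ell_\mu^\dagger\ell_\mu\Big)\,\eta\sum_\mu\langle r_\mu^2\rangle\le2\mathcal W\,{\rm Tr}S\le\sigma^2 .
\tag{32}
$$

Put $P_\lambda=\|M_\lambda\beta\|^2+\|\beta M_\lambda\|^2$. The trace of the equation for $n$ is

$$
\frac d{dt}\|\beta\|^2=-2\,{\rm Im}(F,\beta)-\frac2\Gamma\sum_\lambda P_\lambda .
\tag{33}
$$

Dropping the last term gives $\|\beta\|\le\sigma t$. Integrating (33) with this bound gives

$$
\int_0^tP_\lambda\,dt'\le\tfrac12\Gamma\sigma^2t^2 .
\tag{34}
$$

Next we show that a large loss rate forces $P_\lambda$ to be large. By (22),

$$
{\rm Tr}(M_\lambda B)=(M_\lambda\beta,F)+(F,\beta M_\lambda).
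$$

Since ${\rm Tr}(M_\lambda J)=2\,{\rm Im\,Tr}(M_\lambda B)$, it follows that $[{\rm Tr}(M_\lambda J)]^2\le8\sigma^2P_\lambda$. On the other hand, if $z_\lambda$ is the largest eigenvalue of $Z_\lambda$, then (26) gives

$$
|{\rm Tr}(M_\lambda J)|={\rm Tr}\big[Z_\lambda^2k(Z_\lambda)\big]\ge(z_\lambda-\Gamma)_+^2,
$$

where $(\cdot)_+$ is the positive part. Combining these estimates with (34) and Hölder's inequality, we obtain

$$
\int_0^t(z_\lambda-\Gamma)_+^4\,dt'\le4\Gamma\sigma^4t^2,\qquad \int_0^tz_\lambda\,dt'\le\Lambda(t).
\tag{35}
$$

By definition, $J=-sZ_<s\ge-z_<f$. In the frame rotating with $h^{\rm HF}+\Delta$, Eq. (23) therefore shows that the matrix $f\exp\int_0^tz_<\,dt'$ is nondecreasing. Likewise $-J\ge-z_>(1-f)$, so the same holds for $(1-f)\exp\int_0^tz_>\,dt'$. With (35), this proves (30).

Finally, $n\ge0$ has trace at most $\sigma^2t^2/\eta$, and $|m_{\alpha\alpha'}|^2\le(n_{\alpha\alpha}+1)n_{\alpha'\alpha'}$. On bounded time intervals, the solution thus stays in a compact subset of the domain of the equations. Hence $t_*=\infty$, and (A)–(C) hold for all times.

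### 4.5 Comparison with the exact dynamics

We use a moment estimate of the kind familiar from mean-field expansions [23, 16]. Pass to the interaction picture with respect to $h-\eta S/2$. This removes the external field and makes the $L_\mu$ time dependent without changing their norms. All constants below are therefore independent of $h$.

The operators $\hat f_{ij}=\eta\sum_\sigma c_{j\sigma}^\dagger c_{i\sigma}$ obey the exact equation

$$
i\partial_t\hat f=\frac12\sum_\mu\big\{{\rm Tr}L_\mu\hat f,\,[L_\mu,\hat f]\big\}\equiv\mathcal Q[\hat f\otimes\hat f].
$$

Let $f_0$ solve the Hartree equation $i\dot f_0=\mathcal Q[f_0\otimes f_0]$ with $f_0(0)=f(0)$. The difference $\xi=\hat f-f_0$ satisfies

$$
i\dot\xi=\mathcal L\xi+\mathcal Q[\xi\otimes\xi],\qquad
\mathcal LX=\sum_\mu\Big({\rm Tr}(L_\mu f_0)[L_\mu,X]+{\rm Tr}(L_\mu X)[L_\mu,f_0]\Big).
\tag{36}
$$

Let $a_j(t)$ be the largest modulus of the expectation of an ordered product of $j$ entries of $\xi$. By (36),

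$$
a_j(t)\le a_j(0)+{\rm const}\int_0^t(a_j+a_{j+1})\,dt'.
$$

Initially, $\xi$ is an average of $g$ independent centered terms, so $a_3(0)$ and $a_4(0)$ are $O(\eta^2)$. Each entry of $\xi$ has operator norm at most 2. Bounding the middle factor of a fivefold product by its norm and applying Cauchy–Schwarz gives $a_5\le2a_4$. Gronwall's inequality now yields $a_4=O(\eta^2)$ on $[0,T]$, and then $a_3=O(\eta^2)$.

It follows that $\langle\xi\otimes\xi\rangle=\eta\,\mathcal C_0+O(\eta^2)$. Here $\mathcal C_0$ evolves with $\mathcal L$ in each factor. By Wick's theorem, its initial value is the vacuum covariance of $\chi$. The expectation of (36) then gives

$$
f_{\rm exact}=f_0+\eta f_1+O(\eta^2),\qquad i\dot f_1=\mathcal Lf_1+\mathcal Q[\mathcal C_0],\qquad f_1(0)=0 .
\tag{37}
$$

We turn to the kinetic equation. From (12),

$$
\tfrac12\langle\{r_\mu,\chi\}\rangle=D_\mu+\tfrac12\{L_\mu,f\}-fL_\mu f .
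$$

In the same picture, Eqs. (6) and (17) therefore read

$$
i\dot f=\mathcal Q[f\otimes f]+\eta\,\mathcal Q[\mathcal C],\qquad \mathcal C=\langle\chi\otimes\chi\rangle .
\tag{38}
$$

At $\eta=0$ we have $\Delta=B=0$ and $f=f_0$. The matrices $s$ and $\bar s$ then rotate with the Hartree Hamiltonian $K$, and (13) gives

$$
i\dot\chi=[K,\chi]+\sum_\mu r_\mu\big[(1-f_0)L_\mu f_0-f_0L_\mu(1-f_0)\big]=\mathcal L\chi .
$$

Thus $\mathcal C=\mathcal C_0$ at $\eta=0$.

The matrix $f_0$ keeps the spectrum of $f(0)$. The equations are therefore uniformly Lipschitz in $(f,n,m,\eta)$ on a fixed neighborhood of this trajectory. For small $\eta$, Gronwall's inequality gives $f-f_0=O(\eta)$ and $\mathcal C-\mathcal C_0=O(\eta)$. In particular $Z_\lambda=O(\eta)$, so $\gamma=\delta=0$. By (38), $(f-f_0)/\eta$ satisfies the equation for $f_1$ up to $O(\eta)$. Hence $f=f_0+\eta f_1+O(\eta^2)$, which proves (D).

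### 4.6 Homogeneous laser field

We now return to the setting of Ref. [1], with plane waves and diagonal $f(0)$. Translations and phase rotations of a single species map solutions to solutions. By uniqueness, $f$, $B$ and $K$ stay diagonal, and $J=I$.

Use the kinetic momentum $\mathbf k=\mathbf p-e_a\mathbf A(t)$. As in Ref. [1], the field-induced momentum shift and displacement are

$$
\mathbf Q_a(t,t')=-e_a\int_{t'}^t\mathbf E\,d\tau,\qquad \mathbf R_a(t,t')=-\frac1{m_a}\int_{t'}^t\mathbf Q_a(t,\tau)\,d\tau .
$$

Put $f^<=f$, $f^>=1-f$, $\varepsilon^a_{\mathbf k}=k^2/2m_a$ and $\tilde K=K-h$. For $t\ge t'$, define

$$
\begin{aligned}
\mathcal F_a^\gtrless(\mathbf k)&=\left[f_a^\gtrless(\mathbf k,t)\,f_a^\gtrless(\mathbf k+\mathbf Q_a(t,t'),t')\right]^{1/2},\\
\Phi_a(\mathbf k,\mathbf q)&=\exp i\Big[(\varepsilon^a_{\mathbf k}-\varepsilon^a_{\mathbf k-\mathbf q})(t-t')-\mathbf q\mathbf R_a(t,t')+\int_{t'}^t\big(\tilde K^*_{a,\mathbf p}-\tilde K_{a,\mathbf p-\mathbf q}\big)d\tau\Big].
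\end{aligned}
$$

The kinetic equation becomes

$$
\frac{d f_a(\mathbf k,t)}{dt}=-\frac{2e_a^2}\Omega\,{\rm Re}\sum_{\mathbf q}\int_0^tdt'\,\Phi_a(\mathbf k,\mathbf q)
\Big[V^>(\mathbf q;t,t')\,\mathcal F_a^>(\mathbf k-\mathbf q)\,\mathcal F_a^<(\mathbf k)-(>\leftrightarrow<)\Big].
\tag{39}
$$

The derivative is taken at fixed $\mathbf p$ and corresponds to $\partial_t+e_a\mathbf E\cdot\nabla_{\mathbf k}$. The screened potential and the polarization are

$$
\begin{aligned}
V^\gtrless&=\Big(\frac{4\pi}{q^2}\Big)^2\epsilon^{-1}\Pi^\gtrless(\epsilon^{-1})^\dagger,\qquad \epsilon=1-\frac{4\pi}{q^2}\Pi^R,\\
\Pi^\gtrless(\mathbf q;t,t')&=\frac g\Omega\sum_{b,\mathbf k}e_b^2\,\Phi_b^*(\mathbf k,\mathbf q)\,\mathcal F_b^\gtrless(\mathbf k)\,\mathcal F_b^\lessgtr(\mathbf k-\mathbf q)=\Pi^\gtrless(\mathbf q;t',t)^* .
\end{aligned}
\tag{40}
$$

Equation (39) differs from the collision integral of Ref. [1] in two places: the geometric means $\mathcal F$, and the term $\tilde K$ in the phase. With collisionless distributions and free propagators, the two integrals coincide. The high-frequency results that Ref. [1] obtains from Silin's ansatz are therefore retained.

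From (16) and (21), the correlation shift is

$$
\Delta={\rm Im}\int_0^tdt'\left[\frac{\Sigma^>(t,t')G^<(t',t)}{f(t)}+\frac{\Sigma^<(t,t')G^>(t',t)}{1-f(t)}\right].
\tag{41}
$$

For constant occupations, this is the real part of the finite-time retarded GW selfenergy on the quasiparticle shell.

The damping also simplifies. Let $w=f$ if $I<0$ and $w=1-f$ otherwise, and put $z=|I|/w$. For $z>\Gamma$, Eq. (27) gives

$$
\gamma=\frac{(z-\Gamma)^2}{\Gamma w^2},\qquad \delta=-\frac{2\gamma R}{I},
\tag{42}
$$

with $R$ from (22). Both are zero for $z\le\Gamma$.

Here the Pauli bound can be sharpened so that it does not depend on the volume. Fix the momentum cutoff of the basis and a lower cutoff $q_0$ on momentum transfers. The bound in (29) is then $O(\Omega)$, so $g\mathcal W/\Omega\le u$ on $[0,T]$, with $u$ independent of $\Omega$.

Let $P$ project onto one state $(a,\mathbf p)$, and put $b^2=\|P\beta\|^2+\|\beta P\|^2$. Each pair $\pm\mathbf q$ occurs at most twice in a row or column of $F$. Applying Cauchy–Schwarz to each entry gives

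$$
\|PF\|^2+\|FP\|^2\le32\pi e_a^2u/q_0^2\equiv\sigma_a^2 .
$$

Equations (18) and (22) give $\frac{d}{dt}b^2\le2\sigma_ab-2\gamma b^2$ and $|I|\le2\sigma_ab$ for this state. Hence $\int_0^t\gamma b\,dt'\le\sigma_at$ and $\int_0^t\gamma|I|\,dt'\le2\sigma_a^2t$. By (42), $\gamma|I|\ge(z-\Gamma)_+^2$, so $\int_0^tz\,dt'\le(\Gamma+\sqrt2\sigma_a)t$. For each canonical momentum we conclude that

$$
f^\gtrless_{a,\mathbf p}(t)\ge f^\gtrless_{a,\mathbf p}(0)\,e^{-(\Gamma+\sqrt2\,\sigma_a)t}.
\tag{43}
$$

## 5 Discussion

We have derived a dynamically screened kinetic equation with memory whose solutions exist for all times, obey the Pauli principle, have positive fluctuations and satisfy the energy balance exactly. This holds at any field strength and coupling, and also for inhomogeneous and magnetic fields. By Sec. 2.2, the Pauli bounds fail for the equation of Ref. [1], for its G1–G2 form and for the GW version of δNEGF. Equation (25) also shows that correlated, damped propagators can be combined with energy conservation, and it states exactly which combinations are allowed.

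The result has several limits. The basis is finite, and we have not removed the momentum cutoffs. Initial occupations equal to 0 or 1 are excluded, although every Fermi distribution at nonzero temperature is allowed. The damping (27) is a constraint and is not derived from diagrams. Properties (A)–(D) hold for every threshold $\Gamma$, but once the threshold is crossed, the solution depends on it.

The estimate (31) is asymptotic in the parameter that orders the RPA. It does not establish accuracy for strongly coupled electrons with $g=2$. We have proved neither full $N$-representability nor relaxation to equilibrium, and no numerical tests have been made. δNEGF remains much cheaper in memory and also covers T-matrix selfenergies. A low-rank form of Eq. (18) and an extension to the particle–particle channel are therefore natural next steps.
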